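\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\tE}{\tilde{\mathbf{E}}}
\newcommand{\tP}{\tilde{\mathbf{P}}}
\newcommand{\tpsi}{\tilde\psi}
\newcommand{\tPhi}{\tilde\Phi}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ML}{\mathcal{E}}
\newenvironment{proof}{\par\noindent{\em Proof.} }{\hfill$\square$\medskip}

\begin{document}

\title{EXACT TAIL ASYMPTOTICS FOR THE SOJOURN TIME IN THE $M/G/1$-PS QUEUE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the tail of the sojourn time in the stable $M/G/1$ processor sharing queue, up to a factor $1+o(1)$, for every service distribution that satisfies Cram\'er's condition. No regularity is assumed, and lattice distributions are included. For service densities $b(y)\sim My^qe^{-Ny^r}$ we also obtain the asymptotics of the sojourn time density, for all $r>0$, all real $q$ and all stable loads. Zhen and Knessl derived these formally for $1\le r\le2$ under Cram\'er's condition. The full range contains the Weibull tails with $1/2\le r<1$, where the reduced load approximation fails, and a phase transition in the arrival rate when $r=1$ and $q<-2$. The proofs treat the sojourn time as an occupation time of a L\'evy process.
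\end{abstract}

\section{Introduction}

Under processor sharing (PS), a discipline that goes back to Kleinrock \cite{KL}, each of the $n$ customers present is served at rate $1/n$. We study the stationary $M/G/1$-PS queue with traffic intensity $\rho<1$. Let $B$ be a service time, $\V(x)$ the sojourn time of a customer who needs $x$ units of service, and $\V=\V(B)$ the unconditional sojourn time. If $B$ has a density $b$, then $\V$ has a density $p$. We ask how $\PP(\V>t)$ and $p(t)$ behave as $t\to\infty$.

The Laplace transform of $\V(x)$ was found by Yashkov \cite{YA} and Ott \cite{OT}, but few exact tails have been proved for light-tailed service. For $G=M$, Flatto's theorem \cite{FL} and the equivalence with random order of service \cite{BO} give a tail of the form $Ct^{-5/6}\exp(-\gamma t-ct^{1/3})$. For $G=D$ the tail is purely exponential, by Egorova, Zwart and Boxma \cite{EZB}. Mandjes and Zwart \cite{MZ} found the logarithmic decay rate for renewal arrivals, under a condition that excludes very light service tails. For fixed $x$, Egorova and Zwart \cite{EZ} proved that $\V(x)$ has an exponential tail if the load is high, if $x$ is small, or if $G=M$. A fixed-$x$ formula for general service is given in \cite{ZK}, where it is also attributed to Yashkov.

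For heavy tails the basic result is the reduced load approximation $\PP(\V>t)\sim\PP(B>(1-\rho)t)$, which Zwart and Boxma \cite{ZB} proved under regular variation. Jelenkovi\'c and Mom\v{c}ilovi\'c \cite{JM} extended it to a large class of tails heavier than $e^{-\sqrt y}$, and showed that it fails for lighter ones. The area is surveyed in \cite{BNZ}.

The closest work to ours is that of Zhen and Knessl \cite{ZK}. They expanded the density of $\V(x)$ on several scales, and deduced the behavior of $p(t)$ when
\begin{equation}\label{family}
b(y)\sim M\,y^q\,e^{-Ny^r},\qquad y\to\infty,
\end{equation}
with $1\le r\le2$, and for certain densities of bounded support. They also indicated how to proceed for $r>2$. Their derivations are formal, and they presuppose a saddle point that need not exist when $r=1$.

We go beyond these results in two ways. First, we find the asymptotics of $\PP(\V>t)$ for {\em every} service distribution satisfying Cram\'er's condition. This includes all tails lighter than exponential, however irregular. Second, we settle the family (\ref{family}) for {\em all} $r>0$, $q\in\mathbb R$ and $\rho<1$. This proves the Laplace approximation of \cite{ZK}, covers the range $1/2\le r<1$ between \cite{JM} and \cite{ZK}, and yields new types of tail at $r=1$. We do not treat heavy traffic. When Cram\'er's condition fails, our exact results for $\V$ are confined to (\ref{family}).

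Several ideas are borrowed. The link between PS queues, branching processes and local times of L\'evy processes is developed by Lambert, Simatos and Zwart \cite{LSZ}, and we use occupation time formulas of Loeffen, Renaud and Zhou \cite{LRZ}. Zeros of scale functions appear as decay rates in Bertoin \cite{BE}. The two-root computation in Section 4 follows \cite{ZK}. Exponents built from a truncated Cram\'er series, like ours for $r<1$, are known for the busy period \cite{DS}.

Section 2 states the results, and Section 3 sets up the occupation time representation. Section 4 treats $\V(x)$ and Section 5 treats $\V$. The Appendix proves an inversion lemma for the density.

\section{Summary of results}

Let $\lambda$ be the arrival rate, let $B>0$, and assume $\rho=\lambda\E B<1$. Put
\[
\hat b(\tau)=\E e^{-\tau B},\qquad \psi(\tau)=\tau-\lambda+\lambda\hat b(\tau).
\]
The formula of Yashkov and Ott can be written as $v_x(s):=\E e^{-s\V(x)}=(1-\rho)/F(s,x)$, where
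\begin{equation}\label{ott}
\int_0^\infty e^{-\tau x}F(s,x)\,dx=\frac{(1-\rho)\tau+s}{\tau^2}+\frac{s^2}{\tau^2(\psi(\tau)-s)}.
\end{equation}
The function $F$ is entire in $s$, and $v_x$ also denotes the meromorphic continuation.

The convex function $\psi:\mathbb R\to(-\infty,\infty]$ has a unique minimum point $-\kappa\le0$. We set
\[
\gamma=-\psi(-\kappa),\quad m=\psi'(-\kappa+)\ge0,\quad \sigma^2=\psi''(-\kappa+),\quad A=\frac{(1-\rho)\kappa^2}{\gamma^2},
\]
the last when $\kappa>0$. {\em Cram\'er's condition} is
\begin{equation}\tag{C}
\hat b(-\kappa-\eta)<\infty\quad\text{for some }\eta>0.
\end{equation}
It implies $m=0$ and $\kappa,\gamma>0$. It holds at every load if $\hat b$ is finite everywhere, or if $\hat b$ diverges at its abscissa of convergence. In the notation of \cite{ZK}, $\kappa=-\tau_0$ and $\gamma=-s_0$.

Let $-\gamma_x$ be the largest real zero of $F(\cdot,x)$, whose existence is part of Theorem \ref{th1}, and let $R_x=(1-\rho)/\partial_sF(-\gamma_x,x)$. Under (C), put $I(y)=\sup_\tau\{\tau y-\psi(\tau)\}$ and define
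\[
\Pi(x,t)=\begin{cases}
\displaystyle R_xe^{-\gamma_xt}\sum_{n\ge1}(-1)^{n-1}n^2e^{-(n^2-1)\pi^2\sigma^2t/(2x^2)},&x\le\sqrt t,\\[3mm]
\displaystyle \frac{Ax^2e^{-tI(x/t)}}{\sigma\sqrt{2\pi}\,t^{5/2}}\sum_{n\ge0}\Big[(2n+1)^2-\frac{\sigma^2t}{x^2}\Big]e^{-2n(n+1)x^2/(\sigma^2t)},&x>\sqrt t.
\end{cases}
\]
We call $B$ lattice with span $d$ if $d$ is the largest number such that $B\in d\mathbb Z$ a.s. If $B$ is not lattice, put $\Omega(x,t)=1/\gamma$. Otherwise put
\[
\Omega(x,t)=\frac{d}{e^{\gamma d}-1}\,\E\exp\Big(\gamma d\,\Big\{\frac{t-x+S}{d}\Big\}\Big),
\]
where $\{\cdot\}$ is the fractional part and
\begin{equation}\label{S}
\E e^{i\omega S}=\Big(\frac{1-i\omega/\kappa}{1-i\omega/\gamma}\Big)^2\exp\Big[\frac{2\pi^2\sigma^2t}{x^3}\Big(\frac1{\kappa-i\omega}-\frac1\kappa\Big)\Big].
\end{equation}
Thus $S$ is the sum of a binomial$(2,1-\gamma/\kappa)$ number of exponential variables of rate $\gamma$ and a Poisson number of exponential variables of rate $\kappa$.

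Finally, under (C) let $\tau(u)=-\kappa+iu+O(u^2)$ be the analytic solution of $\psi(\tau)=-\gamma-\sigma^2u^2/2$. Let $u(\varepsilon)=\pi\varepsilon+O(\varepsilon^2)$ be the analytic solution of
\begin{equation}\label{phase}
\tau(u)-\tau(-u)+\varepsilon\log\frac{G(u)}{G(-u)}=2\pi i\varepsilon,\qquad G(u)=\frac{\tau'(u)}{\tau(u)^2}.
\end{equation}
Define $c_j$ by the convergent series $\sigma^2u(\varepsilon)^2/2=\sum_{j\ge2}c_j\varepsilon^j$. In particular $c_2=\pi^2\sigma^2/2$ and $c_3=\pi^2(\psi'''(-\kappa)/3-2\sigma^2/\kappa)$.

\begin{theorem}\label{th1}
The conditional sojourn time has the following properties.
\begin{enumerate}
\item For every service distribution and every $x>0$, the zero $-\gamma_x$ exists and is simple. The rate $\gamma_x$ decreases strictly to $\gamma$ as $x\uparrow\infty$. Uniformly for $x$ in compact subsets of $(0,\infty)$,
\[
\PP(\V(x)>t)\sim R_x\,\gamma_x^{-1}e^{-\gamma_xt},\qquad t\to\infty.
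\]
\item Under (C) there is $\eta>0$ such that, as $x\to\infty$,
\begin{equation}\label{rate}
\gamma_x=\gamma+\sum_{j\ge2}c_jx^{-j}+O(e^{-\eta x}),\qquad R_x\sim\frac{A\pi^2\sigma^4}{2x^3}\,e^{\kappa x}.
\end{equation}
\item Under (C), whenever $x\to\infty$ and $t/x\to\infty$,
\[
\PP(\V(x)>t)\sim\Omega(x,t)\,\Pi(x,t).
\]
\end{enumerate}
\end{theorem}

The uniformity in Part 3 lets us integrate over $x$ with no assumption on the shape of the service tail.

\begin{theorem}\label{th2}
Let $x^*$ be the essential supremum of $B$, and let $t\to\infty$.
\begin{enumerate}
\item If $x^*<\infty$, then $\PP(\V>t)\sim R_{x^*}\gamma_{x^*}^{-1}\,\E e^{-\gamma_Bt}$.
\item If $x^*=\infty$, then $t^{-1}\log\PP(\V>t)\to-\gamma$. If moreover (C) holds, then
\[
\PP(\V>t)\sim\E\big[\Omega(B,t)\,\Pi(B,t);\ 1\le B\le t\big].
\]
\end{enumerate}
\end{theorem}

We turn to the family (\ref{family}). For $r=1$ define the critical arrival rate
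\[
\lambda_c=1\big/\E[Be^{NB}].
\]
It is zero if $q\ge-2$, and lies inside the stable range $(0,1/\E B)$ if $q<-2$. For $1<\alpha\le2$ let $g_\alpha\ge0$ be the continuous function with Laplace transform $1/\ML_\alpha$, where
\[
\ML_\alpha(w)=\sum_{n\ge0}\frac{w^n}{\Gamma(\alpha n+\alpha)}.
\]
Its existence is shown in Section 4.

\begin{theorem}\label{th3}
Let $b$ be locally bounded on $(0,\infty)$, with $b(y)=O(y^{\nu-1})$ as $y\downarrow0$ for some $\nu>0$. Assume (\ref{family}) with $M,N,r>0$ and $q\in\mathbb R$. Then a version of $p$ has the following asymptotics as $t\to\infty$.
\begin{enumerate}
\item Let $r>1$ and $N_*=N$, or let $r=1$, $\lambda>\lambda_c$ and $N_*=N-\kappa$. With $x_t=(\pi^2\sigma^2t/(N_*r))^{1/(r+2)}$,
\begin{gather*}
p(t)\sim\frac{AM\pi^{3/2}\sigma^3}{\sqrt{2(r+2)t}}\;x_t^{q-1}\,e^{-\gamma t-\phi(t)},\\
\phi(t)=\min_{x_t/2\le x\le2x_t}\Big\{Nx^r-\kappa x+t\sum_{2\le j\le r+2}c_jx^{-j}\Big\}.
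\end{gather*}
\item Let $r=1$ and $\lambda=\lambda_c$. With $\alpha=\min(2,-q-1)$,
\[
p(t)\sim AMC_q\,x_t^{q+2}\,t^{-2}e^{-\gamma t},\qquad C_q=\frac1\alpha\int_0^\infty\xi^{1-(q+2)/\alpha}g_\alpha(\xi)\,d\xi,
\]
where
\[
x_t=\begin{cases}(\sigma^2t/2)^{1/2},&q<-3,\\ \frac12(\lambda M\,t\log t)^{1/2},&q=-3,\\ (\lambda M\,\Gamma(-\alpha)\,t)^{1/\alpha},&-3<q<-2.\end{cases}
\]
For $q\le-3$ we have $C_q=\pi^q\,\Gamma(1-q/2)\sum_{n\ge1}(-1)^{n-1}n^q$.
\item Let $r=1$ and $\lambda<\lambda_c$. Then
\[
p(t)\sim AM\,(1-\lambda/\lambda_c)^{q+2}\,t^q\,e^{-\gamma t}.
\]
\item Let $0<r<1$. With $\bar x=(1-\rho)t$,
\begin{gather*}
p(t)\sim(1-\rho)\,M\,\bar x^{\,q}\,e^{-\phi(t)},\\
\phi(t)=\min_{\bar x/2\le x\le2\bar x}\big\{N(1-r)x^r-t\,\mathcal P(Nrx^{r-1})\big\},\\
\mathcal P(\theta)=-(1-\rho)\theta+\lambda\sum_{2\le j\le1/(1-r)}\E[B^j]\,\theta^j/j!.
\end{gather*}
\end{enumerate}
In Cases 1--3, $\PP(\V>t)\sim p(t)/\gamma$. In Case 4, $\PP(\V>t)\sim t^{1-r}p(t)/(Nr(1-\rho)^r)$.
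\end{theorem}

For $1\le r\le2$, Case 1 is the Laplace approximation behind Theorem 2.3 of \cite{ZK}. In Cases 2 and 3 the factor $\exp(-ct^{1/3})$ is absent. For $r<1/2$, Case 4 reads $p(t)\sim(1-\rho)b(\bar x)$, a local form of the result of \cite{JM}. For $1/2\le r<2/3$ this expression must be multiplied by $\exp\big(\frac12\lambda\E[B^2]\,t\,(Nr\bar x^{r-1})^2\big)$, and a further term enters the exponent at each of $r=2/3,3/4,\dots$

Local boundedness of $b$ cannot be dropped. The representation in Section 3 shows that $\V(x)$ has an atom at $nx$ of mass at least $(1-\rho)e^{-\lambda nx}(\lambda\E(B-x)^+)^{n-1}$. Hence a singularity of $b$ at $y>0$ reappears in $p$ at every multiple of $y$.

\section{The sojourn time as an occupation time}

From now on $c$ and $C$ are positive constants that may change from line to line.

Let $X_u$ be $u$ minus the work arriving in $[0,u]$, so that $\E e^{\tau X_u}=e^{u\psi(\tau)}$. Let $T_y$ be the first time at which $X$ equals $y$, and let $\Phi$ be the inverse of $\psi$ on $[-\kappa,\infty)$. The scale function $W^{(s)}$ has Laplace transform $1/(\psi-s)$, and $Z^{(s)}(x)=1+s\int_0^xW^{(s)}$.

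We use the following standard facts \cite[Chapter 8]{KY}. The function $W^{(s)}(x)$ is entire in $s$, is nondecreasing in $x$ when $s\ge0$, and satisfies $W^{(s)}(0)=1$ and
\begin{equation}\label{series}
W^{(s+\zeta)}=\sum_{n\ge0}\zeta^n\,(W^{(s)})^{*(n+1)}.
\end{equation}
For $s,y>0$,
\begin{equation}\label{hit}
\E e^{-sT_y}=e^{-\Phi(s)y},\qquad W^{(s)}(y)=\Phi'(s)\big(e^{\Phi(s)y}-\E[e^{-sT_{-y}};T_{-y}<\infty]\big).
\end{equation}
The second identity follows from the strong Markov property at $T_{-y}$, because the $s$-resolvent density of $X$ at $z$ is $\Phi'(s)e^{-\Phi(s)z}-W^{(s)}(-z)$.

Let $0<\theta\le\kappa$ and $\Re s>\psi(-\theta)$. Optional stopping of $e^{-\theta X_u-\psi(-\theta)u}$ bounds the modulus of the last expectation in (\ref{hit}) by $e^{-\theta y}$. Both identities therefore extend analytically to $\Re s>-\gamma$. There $\psi(\Phi(s))=s$, $\Re\Phi(s)\ge\Phi(\Re s)$, and $|\Phi'(s)|=1/|\psi'(\Phi(s))|\ge1/2$.

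Inverting (\ref{ott}) gives $F(s,x)=1-\rho+s\int_0^xZ^{(s)}$. By \cite[Corollary 3(i)]{LRZ}, the total time that $X$ spends in $[0,x]$ has transform $\psi'(0)/(\psi'(0)+s\int_0^xZ^{(s)})$. Since $\psi'(0)=1-\rho$, we may take
\begin{equation}\label{occ}
\V(x)=\int_0^\infty\mathbf 1\{0\le X_u\le x\}\,du .
\end{equation}

Put $k(y)=\lambda\PP(B>y)$. This is the defective density, of mass $\rho$, of the first undershoot of $X$ below its starting point. Deleting the time spent outside $[0,x]$, we see that $\V(x)$ is the lifetime of the following {\em trace process}, started at $0$. It rises at unit speed, and at rate $\lambda$ it jumps from its position $z$ to $(z-B)^+$. On reaching $x$ it is killed with probability $1-\rho$, and jumps to $(x-y)^+$ with probability $k(y)\,dy$.

Let $U(x)$ be the time at which the trace first reaches $x$. From the starting point $z$, this time has transform $Z^{(s)}(z)/Z^{(s)}(x)$; see \cite{PI}. Let $\mathcal C_x$ be the time between two successive visits to $x$. Summing over the geometric number of such cycles gives
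\begin{align}
F(s,x)&=Z^{(s)}(x)\big(1-\rho\,\E e^{-s\mathcal C_x}\big)\label{cycle}\\
&=\int_{[0,x]}W^{(s)}(x-y)\,\K(dy)-\int_x^\infty k,\qquad \K=(\delta_0-k)^{*2}.\label{conv}
\end{align}
For (\ref{conv}) we used $1-\hat k(\tau)=\psi(\tau)/\tau$, which yields $Z^{(s)}=W^{(s)}*(\delta_0-k)$. The number $\varrho=\int e^{\kappa y}k(y)\,dy$ is less than one: it equals $1-\gamma/\kappa$ if $\kappa>0$, and $\rho$ if $\kappa=0$. Hence
\begin{equation}\label{K}
\int e^{\kappa y}|\K|(dy)\le4,\qquad |\hat\K(\tau)|\ge(1-\varrho)^2\quad(\Re\tau\ge-\kappa).
\end{equation}

\begin{lemma}\label{basic}
If $0<\theta\le\kappa$ and $\Re s>\psi(-\theta)$, then
\[
\Big|F(s,x)-\Phi'(s)\Big(\frac{s}{\Phi(s)}\Big)^2e^{\Phi(s)x}\Big|\le\big(4|\Phi'(s)|+1\big)e^{-\theta x}.
\]
\end{lemma}
\begin{proof}
Since $\hat\K(\Phi(s))=(s/\Phi(s))^2$, the subtracted term is the integral of $\Phi'(s)e^{\Phi(s)(x-y)}$ against $\K(dy)$. This integrand differs from $W^{(s)}(x-y)\mathbf 1_{y\le x}$ by at most $|\Phi'(s)|e^{-\theta(x-y)}$. For $y<x$ this follows from (\ref{hit}), and for $y>x$ from $\Re\Phi(s)\ge-\theta$. Now use (\ref{conv}), (\ref{K}) and $\int_x^\infty k\le e^{-\theta x}$.
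\end{proof}

Let $\tP$ be the measure with density $e^{-\kappa X_u+\gamma u}$ up to time $u$. Under $\tP$, the process $X$ has mean $m$ and exponent $\tpsi(\tau)=\psi(\tau-\kappa)+\gamma$, and
\[
\tPhi(z)=\Phi(z-\gamma)+\kappa,\qquad\tilde W^{(z)}(y)=e^{\kappa y}W^{(z-\gamma)}(y).
\]
Change the measure at the stopping time when the occupation time of $[0,x]$ first exceeds $t$. This time is at least $t$, and $X\le x$ there. So
\begin{equation}\label{chern}
\PP(\V(x)>t)\le e^{\kappa x-\gamma t}\,\tP(\V(x)>t)\le e^{\kappa x-\gamma t}.
\end{equation}
As $X$ passes through every point of $[0,x]$, the occupation time is stochastically largest from the starting point $0$. The Markov property then gives
\begin{equation}\label{submult}
\tP(\V(x)>nu)\le\tP(\V(x)>u)^n,\qquad n\in\mathbb N.
\end{equation}

\section{Derivation of the conditional sojourn time asymptotics}

\subsection{The dominant pole}

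The function $\E e^{aU(x)}=1/Z^{(-a)}(x)$ continues meromorphically in $a$. By Landau's theorem, it tends to infinity as $a$ increases to its abscissa of convergence $a_1\in(0,\infty]$. A cycle is stochastically shorter than $U(x)$, and it visits $0$ with positive probability. Thus, for fixed $x$ and $a\ge0$,
\[
c\,\E e^{aU(x)}\le\E e^{a\mathcal C_x}\le\E e^{aU(x)}.
\]
So $\rho\,\E e^{a\mathcal C_x}=1$ has a unique root $\gamma_x\in(0,a_1)$. By (\ref{cycle}), $-\gamma_x$ is a simple zero of $F$. It is the only zero in $\Re s\ge-\gamma_x$, because $\mathcal C_x$ has an absolutely continuous component.

It follows that $\gamma_x$ and $R_x$ are continuous in $x$. At the zero we have $\partial_sF>0$ and $\partial_xF=sZ^{(s)}(x)<0$, so $\gamma_x$ is strictly decreasing. By (\ref{chern}), $\gamma_x\ge\gamma$.

Let $a>\gamma$. Then $\E e^{aT_y}=\infty$ for $y>0$. Otherwise it would equal $e^{-\tau y}$ for some real $\tau$, and the busy period equation would give $\psi(\tau)=-a<\min\psi$. As $x\to\infty$, $\mathcal C_x$ converges in law to a mixture of the $T_y$. Fatou's lemma gives $\E e^{a\mathcal C_x}\to\infty$, so eventually $\gamma_x<a$. Hence $\gamma_x\downarrow\gamma$.

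\subsection{The transform for large $x$}

To cover Case 2 of Theorem \ref{th3} as well, we work under the following condition: $m=0$ and, for some $1<\alpha\le2$,
\begin{equation}\tag{Z}
\tpsi(\epsilon\tau)/\tpsi(\epsilon)\to\tau^\alpha\quad(\epsilon\downarrow0),\quad\text{uniformly on bounded subsets of }\Re\tau\ge0.
\end{equation}
Put $L=L(x)=1/\tpsi(1/x)$ and
\[
H_x(w)=\frac{L}{Ax}\,e^{-\kappa x}\,v_x(-\gamma+w/L).
\]
Condition (C) implies (Z), with $\alpha=2$ and $L\sim2x^2/\sigma^2$.

When $m=0$ we have $x/L\to0$ and $\tpsi'(\tau)=\lambda\E[Be^{\kappa B}(1-e^{-\tau B})]$. Thus $\tpsi'$ is increasing and concave on $[0,\infty)$, and for $\Re\tau\ge0$ and $u\ge1$,
\begin{gather}
\tpsi'(\Re\tau)\le|\tpsi'(\tau)|\le4\tpsi'(|\tau|),\qquad|\tpsi(\tau)|\le4\tpsi(|\tau|),\label{el1}\\
u\le L(ux)/L(x)\le u^2,\qquad\tpsi'(u/x)\le2ux/L.\label{el2}
\end{gather}

\begin{lemma}\label{scal}
Assume (Z), and let $x\to\infty$.
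\begin{enumerate}
\item[(i)] $1/H_x\to\ML_\alpha$ locally uniformly in $\mathbb C$.
\item[(ii)] Fix $\omega_*>0$, with $\omega_*\le\pi/d$ in the lattice case. There is $w_0$ such that, for all large $x$,
\[
|H_x(w)|\le Ce^{-c\sqrt{|w|}}\qquad(|\Re w|\le10,\ \ w_0\le|\Im w|\le\omega_*L).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $w\ge0$, the nondecreasing function $u\mapsto(x/L)\tilde W^{(w/L)}(xu)$ has Laplace transform $1/(L\tpsi(\tau/x)-w)$, which tends to $1/(\tau^\alpha-w)$. The function therefore converges to $u^{\alpha-1}\ML_\alpha(wu^\alpha)$, locally uniformly. Since $\hat\K(-\kappa)=(1-\rho)/A$, dominated convergence in (\ref{conv}) gives $1/H_x(w)\to\ML_\alpha(w)$. By (\ref{series}), $|\tilde W^{(z)}|\le\tilde W^{(|z|)}$. So the entire functions $1/H_x$ are locally bounded, and Vitali's theorem applies.

(ii) We first show that
\begin{equation}\label{sector}
\Re\tPhi(z)\ge c\,|\tPhi(z)|\qquad(0<\Re z\le1,\ |\Im z|\le\omega_*).
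\end{equation}
As $z\to0$ we have $\tPhi(z)\to0$, and (Z) forces $|\arg\tPhi(z)|\le\pi/(2\alpha)+o(1)$. Also $\tPhi(z)=z+O(1)$ is bounded on this set. So it remains to show that $\tPhi(z_n)\to i\xi$, with $\xi$ real, implies $z_n\to0$. In that case $\Re\tpsi(i\xi)\ge0$, so $e^{i\xi B}=1$ a.s.\ and $z_n\to i\xi$. By the choice of $\omega_*$, $\xi=0$.

Now put $z=(1+i\Im w)/L$, $\tau=\tPhi(z)$ and $u=x|\tau|$. By (\ref{el1}) and (\ref{el2}), $|\Im w|\le4\max(1,u^2)$. For $w_0>4$ this gives $u\ge\frac12|\Im w|^{1/2}$ and $x\Re\tau\ge cu\ge u_0:=c\sqrt{w_0}/2$. If $w_0$ is large, Lemma \ref{basic} and (\ref{K}) give
\begin{equation}\label{low}
e^{\kappa x}|F(z-\gamma,x)|\ge\tfrac12(1-\varrho)^2\,|\tPhi'(z)|\,e^{x\Re\tau}.
\end{equation}

We next move from $z$ to $w/L$, a distance of at most $11/L$. By (\ref{hit}), $|\tilde W^{(z)}(y)|\le2|\tPhi'(z)|e^{y\Re\tau}$. By (\ref{series}) and (\ref{conv}), the move changes $e^{\kappa x}F$ by at most
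\[
8|\tPhi'(z)|\,e^{x\Re\tau}\big(e^{22x|\tPhi'(z)|/L}-1\big).
\]
By (\ref{el1}) and convexity, $x|\tPhi'(z)|/L\le u_0\tpsi(1/x)/\tpsi(u_0/x)$. This tends to $u_0^{1-\alpha}$, which is small for large $w_0$. So $e^{\kappa x}|F(w/L-\gamma,x)|$ is at least half the right side of (\ref{low}). Hence $|H_x(w)|\le C(L/x)|\tpsi'(\tau)|e^{-cu}\le Cue^{-cu}$.
\end{proof}

Fix $c_0\in(0,1)$ such that $\ML_\alpha>0$ on $[-c_0,0]$. By (i), $\gamma_x>\gamma+c_0/L$ for large $x$. Then $H_x$ is the transform of a positive measure, and
\begin{equation}\label{Hb}
|H_x(w)|\le H_x(-c_0)\le C\qquad(\Re w\ge-c_0).
\end{equation}
Thus $1/\ML_\alpha$ is also the transform of a positive measure. By (ii) this measure has a continuous density $g_\alpha$.

For $\alpha=2$ we have $\ML_2(w)=\sinh\sqrt w/\sqrt w$. So $g_2$ is the density of a sum of independent exponential variables with rates $n^2\pi^2$. It is positive on $(0,\infty)$ and has the classical expansions
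\begin{equation}\label{g2}
\begin{aligned}
g_2(\xi)&=2\pi^2\sum_{n\ge1}(-1)^{n-1}n^2e^{-n^2\pi^2\xi}\\
&=\frac{1}{2\sqrt\pi\,\xi^{5/2}}\sum_{n\ge0}\big[(2n+1)^2-2\xi\big]e^{-(2n+1)^2/(4\xi)}.
\end{aligned}
\end{equation}

\subsection{Expansion of the pole}\label{secpole}

Assume (C). The first zero of $\ML_2$ is $-\pi^2$, where $\ML_2'=1/(2\pi^2)$. Lemma \ref{scal}(i) and Hurwitz's theorem give
\begin{equation}\label{hur}
L(\gamma_x-\gamma)\to\pi^2,\qquad R_x\sim2\pi^2Axe^{\kappa x}/L^2.
\end{equation}
This proves the second formula in (\ref{rate}).

Since $m=0$, the function $1-\tpsi(\tau)/\tau$ is the Laplace transform of a probability density. So the double zero at $-\kappa$ is the only zero of $\psi+\gamma$ in $\Re\tau\ge-\kappa$. As $\psi(\tau)=\tau+O(1)$, the same is true in $\Re\tau\ge-\kappa-\eta$ for small $\eta$. For $s=-\gamma-\sigma^2u^2/2$ with $u\ne0$ small, the zeros of $\psi-s$ in this half-plane are therefore $\tau(\pm u)$.

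Invert (\ref{ott}) and shift the contour to $\Re\tau=-\kappa-\eta$. The residues at $\tau=0$ cancel. Since $\psi'(\tau(u))\tau'(u)=-\sigma^2u$, we obtain
\begin{equation}\label{two}
F(s,x)=-\frac{s^2}{\sigma^2u}\Big[G(u)e^{\tau(u)x}-G(-u)e^{\tau(-u)x}\Big]+O(e^{-(\kappa+\eta)x}).
\end{equation}
At $s=-\gamma_x$ we have $u\sim\pi/x$ by (\ref{hur}). Taking logarithms shows that $u$ satisfies (\ref{phase}) with $\varepsilon=1/x$, up to an error $O(e^{-\eta x})$. The left side of (\ref{phase}) has $u$-derivative $2i$ at $u=\varepsilon=0$. The implicit function theorem gives $u=u(1/x)+O(e^{-\eta x})$. This proves Part 2 of Theorem \ref{th1}.

\subsection{Inversion}\label{secinv}

A {\em test function} is a continuous $f(u)=O((1+u^2)^{-1})$ whose Fourier transform $\check f(\omega)=\int e^{i\omega u}f(u)\,du$ has compact support. For $a<\gamma_x$, and with $s=-a+i\omega$, put
\begin{equation}\label{If}
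\I_f(x,t,a)=\E\big[f(\V(x)-t)\,e^{a(\V(x)-t)}\big]=\frac1{2\pi}\int\check f(\omega)\,e^{st}v_x(s)\,d\omega.
\end{equation}
We pass from test functions to tails by a standard argument; see \cite[Chapter 10]{BR}.

\begin{lemma}\label{test}
Let $\mu_n$ and $\mu$ be positive measures that integrate $(1+u^2)^{-1}$, with $\int f\,d\mu_n\to\int f\,d\mu$ for all test functions. If $a_n\to a>0$, $u_n\to u_0$ and $\mu\{u_0\}=0$, then $\int_{u>u_n}e^{-a_nu}d\mu_n\to\int_{u>u_0}e^{-au}d\mu$.
\end{lemma}
\begin{proof}
Let $f_0(u)=u^{-2}\sin^2u+(u-1)^{-2}\sin^2(u-1)$, so that $f_0\ge c/(1+u^2)$. Each $e^{i\omega u}f_0(u)$ is a test function. By L\'evy's continuity theorem, $f_0\mu_n\to f_0\mu$ weakly. The functions $\mathbf 1_{u>u_n}e^{-a_nu}/f_0(u)$ are uniformly bounded and converge locally uniformly away from $u_0$.
\end{proof}

Assume (C), and let $x\to\infty$ and $t/x\to\infty$ along a sequence. In the non-lattice case choose $\omega_*$ so that the band $|\omega|\le\omega_*$ contains the support of $\check f$. In the lattice case take $\omega_*=\pi/d$. We claim that, for a suitable $a\to\gamma$, this band contributes
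\begin{equation}\label{band}
(\check f(0)+o(1))\,\Pi(x,t)
\end{equation}
to (\ref{If}). Passing to subsequences, we need to consider three cases.

\medskip\noindent{\em (a) $t/L\to\xi\in(0,\infty)$.} Take $a=\gamma$ and $\omega=w/L$. By Lemma \ref{scal} and dominated convergence, the contribution is
\[
Axe^{\kappa x-\gamma t}L^{-2}\big(\check f(0)g_2(\xi)+o(1)\big).
\]
This equals (\ref{band}) for either form of $\Pi$, by (\ref{g2}), (\ref{hur}) and the expansion $tI(x/t)=\gamma t-\kappa x+x^2/(2\sigma^2t)+o(1)$.

\medskip\noindent{\em (b) $t/L\to\infty$.} Take $a=\gamma_x-1/t$. With $\zeta=L(s+\gamma_x)$, write
\[
v_x(s)=R_xL\Big[\frac1{\zeta(1+\zeta)}+\Delta_x(\zeta)\Big].
\]
By Lemma \ref{scal}, $\Delta_x$ converges uniformly on compact subsets of $\Re\zeta\ge0$, and it is $O((1+|\zeta|)^{-2})$ on the band. Its contribution is
\[
\frac{R_xe^{-at}}{2\pi}\int_{|w|\le\omega_*L}e^{iwt/L}\,\check f(w/L)\,\Delta_x(L/t+iw)\,dw.
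\]
The function multiplying $e^{iwt/L}$ converges in $L^1$. By the Riemann--Lebesgue lemma, the contribution is $o(R_xe^{-\gamma_xt})$.

The first term of $v_x$ may be integrated over all $\omega$, with a negligible error. It is the transform of $R_xe^{-\gamma_xu}(1-e^{-u/L})$, so it contributes
\[
R_xe^{-\gamma_xt}\int_{-t}^\infty f(u)\,e^{-u/t}\big(1-e^{-(t+u)/L}\big)du=R_xe^{-\gamma_xt}\big(\check f(0)+o(1)\big).
\]
This is (\ref{band}).

\medskip\noindent{\em (c) $t/L\to0$.} Near $0$, $\tPhi(z)$ is an analytic function of $\sqrt z$, with $\tPhi(z)\sim\sqrt{2z}/\sigma$. Choose $z>0$ with $x\tPhi'(z)=t$, and take $a=\gamma-z$. Then $z\sim x^2/(2\sigma^2t^2)\to0$ and $x\sqrt z\to\infty$. By Lemma \ref{basic}, uniformly on the band,
\[
v_x(s)\sim(1-\rho)\,(\Phi(s)/s)^2\,\psi'(\Phi(s))\,e^{-\Phi(s)x}.
\]
In particular $e^{-at}v_x(-a)\sim A(x/t)e^{-tI(x/t)}$.

Put $\Sigma^2=-x\tPhi''(z)\sim\sigma^2t^3/x^2$ and $\omega=w/\Sigma$. Then $|\omega|/z$ is of order $|w|(x\sqrt z)^{-1/2}$, and Taylor's formula gives $e^{i\omega t}v_x(s)/v_x(-a)\to e^{-w^2/2}$. On the band,
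\[
\Re\tPhi(z+i\omega)-\tPhi(z)\ge c\sqrt z\,\min\{|\omega/z|^2,|\omega/z|^{1/2}\}.
\]
Indeed, for small $|\omega|/z$ this is Taylor's formula. For the remaining small $\omega$ it follows from the square root behavior of $\tPhi$, and for $\omega$ away from $0$ it follows from (\ref{sector}). Hence
\[
|v_x(s)|/v_x(-a)\le C(1+|w|)^{1/2}\exp(-c\min\{w^2,|w|^{1/2}\}).
\]
By dominated convergence the contribution is $(\check f(0)+o(1))\,e^{-at}v_x(-a)/(\sqrt{2\pi}\,\Sigma)$, which is (\ref{band}).

\medskip
In the non-lattice case, apply Lemma \ref{test} to
\begin{equation}\label{mun}
\mu_n(du)=e^{au}\,\PP(\V(x)-t\in du)/\Pi(x,t),
\end{equation}
with $\mu$ Lebesgue measure and $u_n=0$. This gives Part 3 of Theorem \ref{th1}.

Now let the service distribution be arbitrary, let $t\to\infty$, and let $x$ converge in $(0,\infty)$. The argument in (b) applies with $L=1$ and with the whole support of $\check f$ as the band. Indeed, $F(s,x)/(s+\gamma_x)$ converges locally uniformly, and the limit has no zeros on or to the right of the limiting line of integration. This completes the proof of Part 1.

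\subsection{The lattice case}

Put $\omega_j=2\pi j/d$. Then $\psi(\tau+i\omega_j)=\psi(\tau)+i\omega_j$, so $W^{(s+i\omega_j)}(y)=e^{i\omega_jy}W^{(s)}(y)$. Thus $e^{-i\omega_jx}F(s+i\omega_j,x)$ is given by (\ref{conv}), with $\K$ replaced by $e^{-i\omega_jy}\K(dy)$ and with a factor of modulus one in the last term. The proofs of Lemmas \ref{basic} and \ref{scal} use only the properties (\ref{K}) of $\K$. They therefore apply to this function, with $A$ replaced by
\[
A_j=\frac{1-\rho}{\hat\K(-\kappa+i\omega_j)}=(1-\rho)\Big(\frac{\kappa-i\omega_j}{\gamma-i\omega_j}\Big)^2.
\]

Section \ref{secpole} also applies, with $(s+i\omega_j)^2$ in place of $s^2$ in (\ref{two}) and with $G(u)=\tau'(u)/(\tau(u)+i\omega_j)^2$. Here
\[
\log\frac{G(u)}{G(-u)}=2iu\Big(\frac{2}{\kappa-i\omega_j}-\tau''(0)\Big)+O(u^3).
\]
So the zero $-\gamma_{x,j}$ that replaces $-\gamma_x$ satisfies
\[
\gamma_{x,j}-\gamma_x=\frac{2\pi^2\sigma^2}{x^3}\Big(\frac1\kappa-\frac1{\kappa-i\omega_j}+O(1/x)\Big).
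\]
For $j\ne0$ and large $x$ this has positive real part.

Repeat (a)--(c) on the band $|\omega-\omega_j|\le\pi/d$, with the same $a$. In addition to the phase $e^{i\omega_j(t-x)}$, each case acquires the factor $A_j/A$, and (b) also acquires $e^{-(\gamma_{x,j}-\gamma_x)t}$. In (a) and (c) we have $t/x^3\to0$. By (\ref{S}), in all cases the measures (\ref{mun}) satisfy
\begin{equation}\label{lat}
\int f\,d\mu_n=\sum_j\check f(\omega_j)\,\E e^{i\omega_j(t-x+S)}+o(1)=\int f\,d\mu_n'+o(1).
\end{equation}
The sum is finite, and the last step is Poisson summation with
\[
\mu_n'=d\sum_{l\in\mathbb Z}\PP(x-t-S+ld\in\cdot\,).
\]
Summing a geometric series shows that $\int_{u>0}e^{-\gamma u}d\mu_n'=\Omega(x,t)$.

The atoms of $\mu_n'$ need separate treatment. Let $\mathcal A$ be the event that $X$ reaches $x$ before going below $0$, and afterwards never goes below $x$. On $\mathcal A$ we have $\V(x)\in x+d\mathbb Z$. By the two-sided exit formula,
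\[
\E[e^{-s\V(x)};\mathcal A]=(1-\rho)/W^{(s)}(x).
\]
The same analysis applies to this transform, with $\K=\delta_0$, no last term in (\ref{conv}), and $G=\tau'$. (Subtract $1/\tau$ from $1/(\psi-s)$ before shifting the contour.) For every $j$, this replaces $A_j$ by $1-\rho$ and $1/(\kappa-i\omega_j)$ by $0$. In other words, it replaces $\E e^{i\omega_jS}$ by $\PP(S=0)$. So (\ref{lat}) holds for the part of $\mu_n$ coming from $\mathcal A$ and the part of $\mu_n'$ coming from $S=0$. By subtraction it also holds for the remaining parts.

Take a subsequence along which $t/x^3$ converges in $[0,\infty]$ and $\{(t-x)/d\}$ converges in $[0,1]$. Both parts of $\mu_n'$ then converge to periodic measures, and the limit of the second part has no atoms. Apply Lemma \ref{test} to the second parts with $u_n=0$. The first parts are carried by $x-t+d\mathbb Z$. For them we may move the cut from $0$ to the midpoint $u_n$ of the left-closed lattice cell containing $0$, and Lemma \ref{test} applies again. Thus $\PP(\V(x)>t)/\Pi=\Omega+o(1)$. As $\Omega$ is bounded below, Theorem \ref{th1} is proved.

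\section{Derivation of the unconditional sojourn time asymptotics}

\subsection{General service distributions}

By (\ref{occ}), $\V(x)$ increases with $x$. Suppose $x^*<\infty$. Since $\gamma_x$ is strictly decreasing, the event $B\le x^*-\epsilon$ is negligible for both $\PP(\V>t)$ and $\E e^{-\gamma_Bt}$. Part 1 of Theorem \ref{th2} follows from Part 1 of Theorem \ref{th1} and the continuity of $R_x/\gamma_x$.

Suppose $x^*=\infty$. By (\ref{chern}), for every $x$,
\[
\PP(B\ge x)\,\PP(\V(x)>t)\le\PP(\V>t)\le\hat b(-\kappa)\,e^{-\gamma t}.
\]
Since $\gamma_x\downarrow\gamma$, we get $\PP(\V>t)=e^{-\gamma t+o(t)}$.

Assume also (C). Given $\epsilon>0$, Theorem \ref{th1} provides $K>1$ such that $\PP(\V(x)>t)/(\Omega\Pi)$ is within $\epsilon$ of $1$ for $K\le x\le t/K$. On either side of the asserted formula, the event $B<K$ contributes $O(e^{-\gamma_Kt})$. The event $B>t/K$ contributes at most $Ce^{-\gamma t}\E[e^{\kappa B};B>t/K]$, by (\ref{chern}) and $I(y)\ge\gamma-\kappa y$. Both bounds are exponentially smaller than $e^{-\gamma t}$. This proves Theorem \ref{th2}.

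\subsection{An inversion formula for the density}

We now assume the hypotheses of Theorem \ref{th3}, and put $\beta(y)=e^{\kappa y}b(y)$. This function is integrable, and bounded away from the origin.

In Case 1, (C) holds, and $\kappa<N$ if $r=1$. In Cases 2 and 3, $\kappa=N$, $m=1-\lambda/\lambda_c$, and $\beta(y)\sim My^q$ with $q<-2$. In Case 4, $\kappa=\gamma=0$ and $m=1-\rho$.

In Case 2 we have $\tpsi(\tau)=\lambda\int(e^{-\tau y}-1+\tau y)\beta(y)\,dy$. As $\tau\to0$ in $\Re\tau\ge0$, this is asymptotic to
\[
\tfrac12\sigma^2\tau^2,\qquad\tfrac12\lambda M\tau^2\log(1/|\tau|),\qquad\lambda M\,\Gamma(-\alpha)\,\tau^\alpha
\]
for $q<-3$, $q=-3$ and $-3<q<-2$ respectively. So (Z) holds, and $L(x_t)\sim t$.

In all four cases, for large $x$,
\begin{equation}\label{mgf}
\E e^{(\gamma+c/x^2)\V(x)}\le Cxe^{\kappa x}.
\end{equation}
Under (Z) this follows from (\ref{Hb}) and $L=O(x^2)$. If $m>0$, then $\tE\V(x)=x/m$. Markov's inequality and (\ref{submult}) give $\tP(\V(x)>u)\le2e^{-cu/x}$, and (\ref{mgf}) follows from (\ref{chern}).

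Fix a test function $f$ such that $\check f$ is smooth, real, even, and equal to $1$ near $0$. Put
\[
x_+=2\lceil t\rceil,\qquad x_-=\log^2x_+.
\]
The next lemma is proved in the Appendix.

\begin{lemma}\label{dens}
There is a version of $p$ such that, for every $n$,
\begin{align*}
p(t)={}&\int_{x_-}^{x_+}b(x)\Big[\I_f(x,t,a)+O(t^{-n})\,e^{-at}v_x(-a)\Big]dx\\
&+O\big(e^{-\gamma t-t/\log^5t}\big)
\end{align*}
as $t\to\infty$, uniformly over measurable choices of $a=a(x,t)\in[0,\gamma_x)$.
\end{lemma}

The last error term is negligible in all four cases. By (\ref{If}), the bracket is always $O(e^{-at}v_x(-a))$.

\subsection{Case 1}

For $x>t^{2/5}$ take $a=\gamma$. By (\ref{mgf}), this range contributes $O(\exp(-\gamma t-ct^{2r/5}))$. This is negligible, because $\phi(t)=O(t^{r/(r+2)})$.

For $x\le t^{2/5}$ take $a=\gamma_x-1/t$. By (b) of Section \ref{secinv}, the bracket is asymptotic to $R_xe^{-\gamma_xt}$, uniformly in $x$. By (\ref{rate}), this range contributes
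\[
(1+o(1))\,\frac{AM\pi^2\sigma^4}{2}\,e^{-\gamma t}\int_{x_-}^{t^{2/5}}x^{q-3}\exp\big[-Nx^r+\kappa x-(\gamma_x-\gamma)t\big]dx.
\]
With $x=ux_t$, the exponent is $-(1+o(1))N_*x_t^r(u^r+\frac r2u^{-2})$, uniformly. So the integral concentrates at $u=1$.

For $1/2\le u\le2$, (\ref{rate}) shows that the exponent is, up to $o(1)$, minus the function minimized in $\phi(t)$. That function has second derivative asymptotic to $N_*rx_t^{r-2}\big((r-1)u^{r-2}+3u^{-4}\big)$. By Laplace's method the integral is asymptotic to
\[
x_t^{q-3}\,e^{-\phi(t)}\Big(\frac{2\pi}{N_*r(r+2)x_t^{r-2}}\Big)^{1/2}.
\]
Since $N_*rx_t^{r+2}=\pi^2\sigma^2t$, this proves Case 1.

\subsection{Case 2}

Take $a=\gamma+c_0/L$. Then $\I_f(x,t,a)=Axe^{\kappa x-\gamma t}L^{-2}\,g^{(x)}(t/L)$, where
\[
g^{(x)}(\xi)=\frac1{2\pi}\int\check f(w/L)\,e^{(-c_0+iw)\xi}\,H_x(-c_0+iw)\,dw.
\]
By Lemma \ref{scal} and (\ref{Hb}), $|g^{(x)}(\xi)|\le Ce^{-c_0\xi}$ and $g^{(x)}\to g_\alpha$ locally uniformly. Therefore
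\[
e^{\gamma t}p(t)=A\int_{x_-}^{x_+}\beta(x)\,\frac{x}{L(x)^2}\,g^{(x)}\Big(\frac t{L(x)}\Big)dx+O(t^{-n}).
\]
Put $x=ux_t$, so that $t/L(x)\to u^{-\alpha}$. By (\ref{el2}), $t/L(x)$ lies between constant multiples of $u^{-1}$ and $u^{-2}$. Dominated convergence gives
\[
e^{\gamma t}p(t)\sim AM\,x_t^{q+2}\,t^{-2}\int_0^\infty u^{q+1-2\alpha}g_\alpha(u^{-\alpha})\,du.
\]
The substitution $\xi=u^{-\alpha}$ turns the integral into $C_q$. For $\alpha=2$, integrate the first series in (\ref{g2}) term by term.

\subsection{Case 3}

We first find the tail. Let $D_u$ be the time in $[0,u]$ that $X$ spends outside $[0,X_u]$. Each upward passage of $X$ through a level $x>0$ is the last one with probability $1-\rho$, independently of the past. If the last one occurs at time $u$, then $\V(x)=u-D_u$. Since $X$ has unit slope, summing over these passages and integrating over $x$ amounts to integrating over $u$. With $u=t+h$ and the change of measure,
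\begin{align*}
&\PP(\V>t,\ B>\epsilon t)\\
&\qquad=(1-\rho)\int_0^\infty e^{-\gamma(t+h)}\,\tE\big[\beta(X_{t+h});\ X_{t+h}>\epsilon t,\ D_{t+h}<h\big]dh.
\end{align*}
Let $0<\epsilon<m$. The ratio $\beta(X_{t+h})\mathbf 1\{X_{t+h}>\epsilon t\}/\beta(mt)$ is bounded and tends to $1$ in $\tP$-probability.

With $\tP$-probability tending to one, $D_u$ is the time spent below $0$ during $[0,u/2]$ plus the time spent above $X_u$ during $[u/2,u]$. These two terms are independent, and by time reversal they have the same law. So $D_u$ converges in law to the sum of two independent copies of the total time $D$ spent below $0$. By \cite[Corollary 3(ii)]{LRZ}, $\tE e^{-\gamma D}=m\tPhi(\gamma)/\gamma=m\kappa/\gamma$. Dominated convergence gives
\begin{equation}\label{tail3}
\PP(\V>t,\ B>\epsilon t)\sim\gamma^{-1}Am^2M(mt)^qe^{-\gamma t}.
\end{equation}

Choose $\delta\in(0,1)$ with $1+\delta<-q-1$. Apply Doob's inequality to the reverse martingale $X_u/u$, together with the von Bahr--Esseen bound $\tE|X_u-mu|^{1+\delta}\le Cu$ for $u\ge1$. This gives
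\[
\tP(\V(x)>2x/m)\le\tP\Big(\sup_{u\ge2x/m}|X_u/u-m|\ge m/2\Big)=O(x^{-\delta}).
\]
By (\ref{chern}) and (\ref{submult}),
\[
\PP(\V>t,\ B\le\epsilon t)\le Ce^{-\gamma t}\,\tP(\V(\epsilon t)>t)=O\big(e^{-\gamma t}\,t^{-\delta\lfloor m/(2\epsilon)\rfloor}\big).
\]
For small $\epsilon$ this is negligible, so (\ref{tail3}) holds for $\PP(\V>t)$ itself.

Now take $a=\gamma$ in Lemma \ref{dens}. By (\ref{mgf}) and $q<-2$, we have $\E e^{\gamma\V}<\infty$. As $f$ decreases rapidly, the event $|\V-t|>t/2$, which contains $B>x_+$, contributes $O(t^{-n})$ to $\E[|f(\V-t)|e^{\gamma\V}]$. So does the event $\{B<x_-,\ \V\ge t/2\}$, by (\ref{mgf}) at $x_-$. Hence
\[
p(t)=\gamma\,\PP(\V>t)\int_{|u|\le t/2}f\,d\mu_t+O(t^{-n}e^{-\gamma t}),
\]
where $\mu_t(du)=e^{\gamma u}\,\PP(\V-t\in du)/(\gamma\PP(\V>t))$. By the tail asymptotics, $\mu_t$ converges vaguely to Lebesgue measure and gives bounded mass to unit intervals in $[-t/2,t/2]$. So the integral tends to $\check f(0)=1$, and Case 3 is proved.

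\subsection{Case 4}

A subscript $\ell$ will refer to the service time $\min(B,\ell)$. For $x\le\ell$, (\ref{conv}) gives $F(s,x)=F_\ell(s,x)-\lambda\E(B-\ell)^+$.

Fix $N'<N''<N$. For $0\le\theta\le N''\ell^{r-1}$ we have $\theta\min(B,\ell)\le N''B^r$. So for each $j$, $\psi_\ell^{(j)}(-\theta)\to\psi^{(j)}(0+)$ uniformly in such $\theta$ as $\ell\to\infty$. In particular $\kappa_\ell\ge N''\ell^{r-1}$ for large $\ell$.

Let $\ell/2\le x\le\ell$, $0\le\theta\le N'\ell^{r-1}$, $a=-\psi_\ell(-\theta)$ and $s=-a+i\omega$. Since $\Phi_\ell$ is the exponent of a subordinator, $|\Phi_\ell^{(j)}(s)|\le|\Phi_\ell^{(j)}(-a)|\le C$ for $j=1,2,3$. Apply Lemma \ref{basic} to $F_\ell$ with the parameter $N''\ell^{r-1}$. For $|\omega|\le\delta$, with $\delta$ small and fixed, it gives
\begin{equation}\label{heavy}
v_x(s)=\big(1+O(e^{-c\ell^r})\big)J(s)\,e^{-\Phi_\ell(s)x},\qquad J(s)=\frac{(1-\rho)\Phi_\ell(s)^2}{s^2\,\Phi_\ell'(s)}.
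\end{equation}
Here $J(-a)\to1$ and $J(s)=J(-a)+O(|\omega|)$, because $\Phi_\ell(s)/s=\int_0^1\Phi_\ell'(us)\,du$. The same estimate shows that $F$ has no zero in $[-a,0]$, so $a<\gamma_x$. We take $\check f$ supported in $[-\delta,\delta]$. By (\ref{heavy}), the bracket in Lemma \ref{dens} is
\begin{equation}\label{hbound}
O\big(\exp[\theta x+t\psi_\ell(-\theta)]\big).
\end{equation}

Fix a small $\epsilon>0$. Take $\ell=(1+\epsilon)\bar x$ and $N'=N(1+r)/2$, and let $\mathcal W=[(1-\epsilon)\bar x,\ell]$. Consider on $\mathcal W$ the function
\[
N(1-r)x^r-t\psi_\ell(-Nrx^{r-1}).
\]
By Taylor's formula it differs by $o(1)$ from the function minimized in $\phi(t)$. The derivatives of both functions have the form $Nr(1-r)x^{r-2}(x-\bar x+o(t))$, so both minima are attained at points asymptotic to $\bar x$. Let $x_t$ minimize the displayed function, and put $\theta_t=Nrx_t^{r-1}$. Then
\begin{gather}
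x_t=t\psi_\ell'(-\theta_t),\qquad Nx_t^r-\theta_tx_t-t\psi_\ell(-\theta_t)=\phi(t)+o(1)\sim N\bar x^r,\label{h1}\\
0\le(\theta_tx-Nx^r)-(\theta_tx_t-Nx_t^r)\le C(x-x_t)^2t^{r-2}\quad(x\in\mathcal W),\label{h2}
\end{gather}
with $C$ independent of $\epsilon$. Choose $\chi$ with $\max(1/2,1-r)<\chi<1-r/2$. We split the integral in Lemma \ref{dens} into four ranges.

\medskip\noindent{\em (i) $|x-x_t|\le t^\chi$.} Take $\theta=\theta_t$. Put $\Phi_1=\Phi_\ell'(-a)=t/x_t$ and $\Phi_2=-\Phi_\ell''(-a)$, which has a positive limit. Expanding $\Phi_\ell$ in (\ref{heavy}) gives
\begin{align*}
\frac{e^{i\omega t}v_x(s)}{v_x(-a)}={}&e^{i\omega\Phi_1(x_t-x)-x\Phi_2\omega^2/2}\\
&+O\big((|\omega|+t|\omega|^3)e^{-ct\omega^2}+e^{-ct^r}\big).
\end{align*}
Hence
\[
\I_f(x,t,a)=e^{-at}v_x(-a)\bigg[\frac{e^{-\Phi_1^2(x-x_t)^2/(2x\Phi_2)}}{\sqrt{2\pi x\Phi_2}}+O(1/t)\bigg].
\]
The integral of the last factor over this range tends to $\lim1/\Phi_1=1-\rho$. By (\ref{heavy}), (\ref{h1}) and (\ref{h2}), $b(x)e^{-at}v_x(-a)\sim M\bar x^qe^{-\phi(t)}$ uniformly on the range. So this range gives the asserted expression.

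\medskip\noindent{\em (ii) $x\in\mathcal W$ and $y=|x-x_t|>t^\chi$.} Take $\theta=\theta_t-\eta\,\mathrm{sgn}(x-x_t)$ with $\eta=c'\min(y/t,t^{r-1})$, where $c'$ is small and independent of $\epsilon$. By (\ref{h1}), this lowers the exponent in (\ref{hbound}) from its value at $\theta_t$ by $\eta y-O(t\eta^2)\ge\eta y/2$. Since $y\le2\epsilon t$, the right side of (\ref{h2}) is at most $\eta y/4$ for small $\epsilon$ and large $t$. Also $\eta y\ge t^c$ by the choice of $\chi$. So this range is negligible.

\medskip\noindent{\em (iii) $x>(1+\epsilon)\bar x$.} Take $a=0$. The contribution is $O(\PP(B>(1+\epsilon)\bar x))$, which is negligible by (\ref{h1}).

\medskip\noindent{\em (iv) $x_-\le x<(1-\epsilon)\bar x$.} Use (\ref{hbound}) with $\ell=x$ and $\theta=N'x^{r-1}$, where now $N'<N$ is chosen with $N'(1-\epsilon)^{r-1}>N$. The function $b(x)e^{N'x^r}$ is integrable, and
\[
-t\psi_x(-\theta)\sim N'\bar x\,x^{r-1}\ge N'(1-\epsilon)^{r-1}\bar x^r.
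\]
So this range is negligible too, and Case 4 is proved.

\medskip
It remains to integrate the densities. In Cases 1 and 4 the minimum defining $\phi(t)$ is attained, for large $t$, at a unique nondegenerate interior point. So $\phi'(t)$ is the partial derivative in $t$ at that point. It tends to $0$ in Case 1, and it is asymptotic to $Nr(1-\rho)^rt^{r-1}$ in Case 4. The formulas for $\PP(\V>t)$ now follow from l'H\^opital's rule. This proves Theorem \ref{th3}.

\appendix
\section{Appendix}

We prove Lemma \ref{dens}. Fourier inversion cannot be applied directly, because $\V(x)$ has atoms. We first bound the density crudely, and then use that bound to discard a small part of the distribution. Put $\Lambda=\lambda+\kappa$. For large $t$ we have $\gamma_{x_-}<\Lambda$.

\medskip\noindent{\em A crude bound.} For $0\le y\le x\le x_+$, let $Q=Q_{y,x}$ be the law of the lifetime of the trace process on $[0,x]$ started at $y$. Classify the paths by their last jump.

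Paths without a jump contribute at most $e^{-\lambda(x-y)}\delta_{x-y}$. If the last jump starts from $x$, replace it by killing. This shows that such paths contribute $Q$ convolved with
\[
e^{-\lambda l}k(l)\mathbf 1_{l<x}\,dl+e^{-\lambda x}\Big(\int_x^\infty k\Big)\delta_x.
\]
For the other paths, let $M_z(du)$ be the expected number of upward passages through $z$ at times in $du$. These paths contribute
\[
\int_0^xM_z*\big[(1-\rho)e^{-\lambda(x-z)}\delta_{x-z}\big]*\big[\lambda e^{-\lambda l}\,\PP(\min(B,z)\in dl)\big]\,dz.
\]
The convolution of the first two factors is at most $Q$, since it is the law of the lifetime on the event that the final ascent passes through $z$. The third factor integrates over $z$ to at most $e^{-\lambda l}(\lambda xb(l)+k(l))\,dl$.

Put $Q^\circ(du)=e^{\Lambda u}Q(du)$ and $k_1(l)=\lambda x_+\beta(l)\mathbf 1\{l<cx_+^{-1/\nu}\}$. Choose $c$ so small that $\int k_1\le\eta_0:=(1-\varrho)/2$. Adding the three contributions gives
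\[
Q^\circ\le e^{\kappa(x-y)}\delta_{x-y}+Q^\circ*(\varrho\,\delta_x+k_1)+t^C\,Q^\circ([0,u])\,du.
\]
Iterate this inequality. The measure $\mathcal G_x=\sum_{j\ge0}(\varrho\,\delta_x+k_1)^{*j}$ has bounded mass, so for $0\le a\le\Lambda$,
\begin{equation}\label{crude}
Q(du)\le e^{-\Lambda u+\kappa(x-y)}(\delta_{x-y}*\mathcal G_x)(du)+t^Ce^{-au}\hat Q(-a)\,du.
\end{equation}
The last term bounds the density $t^Ce^{-\Lambda u}Q^\circ([0,u])$, which does not depend on $a$.

The first term is smoothed by integration over $x$:
\begin{equation}\label{sing}
\int_0^{x_+}\beta(x)\,\delta_x*\mathcal G_x\,dx\quad\text{has a density at most }Ct/u\text{ at }u.
\end{equation}
To see this, write $\mathcal G_x=\sum_{i,j}\binom{i+j}{i}\varrho^i\,\delta_{ix}*k_1^{*j}$. The measure $\int_0^{x_+}\beta(x)\delta_{(i+1)x}\,dx$ has bounded mass and density at most $Ct/u$, and also $k_1(u)\le Ct/u$. Multiplication by $u$ obeys the Leibniz rule for convolutions. So the convolution of this measure with $k_1^{*j}$ has density at most $C(j+1)\eta_0^j\,t/u$. The sum over $i$ and $j$ converges because $\varrho+\eta_0<1$.

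\medskip\noindent{\em Small and large requests.} Requests $x>x_+$ contribute nothing to $p(t)$, as $\V(x)\ge x$. Let $a_0=\gamma+c/x_-^2$, as in (\ref{mgf}). By (\ref{crude}) with $y=0$ and by (\ref{sing}), requests $x<x_-$ contribute at most
\begin{equation}\label{negl}
t^Ce^{-a_0t}v_{x_-}(-a_0)=O\big(e^{-\gamma t-t/\log^5t}\big).
\end{equation}

\medskip\noindent{\em The main range.} For $x_-\le x\le x_+$, the law of $\V(x)$ is the convolution of $Q=Q_{x_-,x}$ with the law of $U(x_-)$.

The excursions of the trace below its running maximum, indexed by their level, form a Poisson process. Those that consist of one jump of size $l$ smaller than the level have duration $l$, and intensity $\lambda e^{-\lambda l}b(l)\,dl$ per unit level. Fix a bounded function $g$ of compact support, with $0\le g(l)\le\frac12\lambda e^{-\lambda l}b(l)$ and $\int g>0$. For large $t$, thinning shows that $U(x_-)$ has an independent compound Poisson summand with L\'evy density $x_-g$.

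Split the law of $U(x_-)$ as $P_1+P_2$, according to whether this summand has at most one jump or at least two. Uniformly for $0\le a<\gamma_x$, and for every $n$,
\begin{equation}\label{P1}
\hat P_1(-a)\hat Q(-a)=\big(1+x_-\hat g(-a)\big)e^{-x_-\hat g(-a)}v_x(-a)=O(t^{-n})\,v_x(-a).
\end{equation}
Bound $P_1*Q$ by (\ref{crude}). Since $P_1$ does not depend on $x$, (\ref{sing}) shows that the first term of (\ref{crude}) contributes to $p(t)$ at most
\[
Ct\int_{[0,t]}e^{-\Lambda(t-u)}P_1(du),
\]
which is bounded by (\ref{negl}). By (\ref{P1}), the second term gives a density at $t$ of size $O(t^{-n})e^{-at}v_x(-a)$, for every $n$.

Finally, let $s=-a+i\omega$. From $|e^z-1-z|\le|z|^2e^{|z|}$ we get
\[
|\hat P_2(s)\hat Q(s)|\le v_x(-a)\,x_-^2\,|\hat g(s)|^2\,e^{-x_-(\hat g(-a)-|\hat g(s)|)}.
\]
By Plancherel's theorem, $\int|\hat g(s)|^2d\omega\le C$. Where $\check f(\omega)\ne1$, we have $\hat g(-a)-|\hat g(s)|\ge\hat g(0)-|\hat g(i\omega)|\ge c$. So $P_2*Q$ has a continuous density, given by Fourier inversion, and inserting the factor $\check f(\omega)$ changes its value at $t$ by $O(t^{-n})e^{-at}v_x(-a)$. By (\ref{P1}), we may then replace $\hat P_2\hat Q$ by $v_x$ at the same cost. The result is $\I_f(x,t,a)$.

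The decomposition depends only on $\lceil t\rceil$, and not on $a$. It confines $p$ almost everywhere between two functions that satisfy the stated estimate at every large $t$. Choosing a version of $p$ between them proves the lemma. \hfill$\square$

\end{document}
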